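\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\var}{\varepsilon}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgrad}{\operatorname{sgrad}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}
\parskip=6pt

\title{\bf Hamiltonian invariance and rearrangement invariance without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a compact connected symplectic manifold $X$ of dimension $2n$, convex functions $C^\infty(X)\to\bR$ that are invariant under Hamiltonian diffeomorphisms are known to be invariant under strict rearrangements. We obtain this as the limiting case of an inequality for subadditive functions. In particular, every invariant $F$--norm is within a factor $48n+1$ of one that is invariant under strict rearrangements, and the linear growth in $n$ is optimal. The proof converts $L^1$ approximation by sums of Hamiltonian pull backs into uniform approximation, using a number of extra terms that depends only on the dimension.
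\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a compact connected symplectic manifold of dimension $2n\ge 2$, with empty boundary, and let $\mu$ be the probability measure proportional to $\omega^n$. The group $\Ham(\omega)$ of Hamiltonian diffeomorphisms acts on $C^\infty(X)$ by pull back; on functions of mean zero this is its adjoint action. We call $p\colon C^\infty(X)\to\bR$ invariant if $p(\xi\circ g)=p(\xi)$ for all $\xi\in C^\infty(X)$ and $g\in\Ham(\omega)$. As in \cite{L}, measurable functions $\xi,\eta\colon X\to\bR$ are called equidistributed, or strict rearrangements of one another, if $\xi_*\mu=\eta_*\mu$. Functions on the same orbit are equidistributed, but the converse is far from true. Convex invariant functions do not notice the difference:

\begin{thm}[\cite{BO,Ha,L,OW}]
An invariant convex function that is continuous on the Fr\'echet space $C^\infty(X)$ is continuous for the sup norm $\|\ \|_\infty$, and takes equal values on equidistributed functions.
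\end{thm}

For seminorms this combines results of Ostrover--Wagner, Han, and Buhovsky--Ostrover. The version above, with a much shorter proof, is the main theorem of Lempert's paper \cite{L}. Later Buhovsky and Stoki\'c \cite{BS1} showed that, given a nonzero $u\in C^\infty(X)$ of mean zero, every smooth $f$ of mean zero with $\|f\|_\infty\le1$ is a sum of $N(u)$ Hamiltonian pull backs of $u$. From this they deduced that for norms the continuity assumption is superfluous. In \cite{BS2} they treat norms on open manifolds.

Convexity, on the other hand, cannot simply be omitted, see \cite[Theorem 1.5]{L}. The purpose of this paper is to determine what survives when it is replaced by the triangle inequality alone. We consider invariant functions $p$ such that
\begin{equation}\label{sub}
p(\xi+\eta)\le p(\xi)+p(\eta),\qquad \lim_{t\to0}p(t\xi)=0\qquad\text{for all }\xi,\eta\in C^\infty(X).
\end{equation}
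Sublinear functions satisfy \eqref{sub}. So do $F$--norms, the functions that define metrizable vector space topologies, locally convex or not. Write $\osc\zeta=\max\zeta-\min\zeta$, and for $t\ge0$ put
\[
d_p(t)=\inf\{p(\zeta)+p(-\zeta)\colon \zeta\in C^\infty(X),\ \osc\zeta\ge t\}\in[0,\infty).
\]

\begin{thm}\label{main}
Suppose $p\colon C^\infty(X)\to\bR$ is invariant and satisfies \eqref{sub}. Then $p$ is uniformly continuous for $\|\ \|_\infty$, and if $\xi,\eta\in C^\infty(X)$ are equidistributed,
\begin{equation}\label{ineq}
p(\eta)\le m\,p\Big(\frac\xi m\Big)+24n\,d_p\Big(\frac{\osc\xi}m\Big),\qquad m=1,2,\dots
\end{equation}
Moreover,

(i) if $p$ is positively homogeneous, or if $d_p(t)=0$ for some $t>0$, then $p$ is invariant under strict rearrangements;

(ii) if $p$ is even, there is an even subadditive $q\colon C^\infty(X)\to\bR$, invariant under strict rearrangements, such that $q\le p\le(48n+1)q$.
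\end{thm}

Thus an even $p$ is exactly invariant under strict rearrangements, unless $p(\zeta_k)\to0$ forces $\osc\zeta_k\to0$. In that case it is still invariant up to a factor that depends neither on $p$ nor on $X$, but only on the dimension.

Theorem 1.1 corresponds to the limit $m\to\infty$ in \eqref{ineq}, applied to Minkowski functionals. It comes out with both of its hypotheses relaxed:

\begin{thm}\label{qconvex}
Suppose $p\colon C^\infty(X)\to\bR$ is invariant, the sets $\{p<c\}$ are convex, and the restriction of $p$ to each affine line is continuous. Then $p$ is continuous for $\|\ \|_\infty$ and invariant under strict rearrangements. In particular, this holds for every invariant convex function.
\end{thm}

At the other end, $m=1$ gives information about quasinorms. A quasinorm is defined like a norm, except that one only requires $\|\xi+\eta\|\le\kappa(\|\xi\|+\|\eta\|)$ with a constant $\kappa$. It is an $r$--norm, $0<r\le 1$, if $\|\ \|^r$ is subadditive.

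\begin{thm}\label{qnorm}
An invariant quasinorm on $C^\infty(X)$ is dominated by a multiple of $\|\ \|_\infty$. It is equivalent, with constants depending only on $n$ and $\kappa$, to a quasinorm invariant under strict rearrangements. An invariant $r$--norm is either equivalent to $\|\ \|_\infty$, or is itself invariant under strict rearrangements.
\end{thm}

The continuity statements in these theorems follow quickly from \cite{BS1}, and Theorem \ref{qconvex} could also be obtained by combining \cite{BS1} with Theorem 1.1. What is new is the behavior under rearrangements in the nonconvex case, and here the earlier methods do not apply. Lempert represents $p$ as a supremum of affine functions, but already $\int|\xi|^{1/2}d\mu$ has no nonconstant affine minorant. The decomposition of Buhovsky and Stoki\'c needs no duality, but its length $N(u)$ is necessarily unbounded as $u$ varies, as functions of small support show. We need a decomposition whose length is independent of the functions involved.

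For $\zeta\in C(X)$ let $\cO(\zeta)=\{\zeta\circ g\colon g\in\Ham(\omega)\}$, and
\[
\Delta_k(\zeta)=\Big\{\sum_{j=1}^k(\zeta\circ g_j-\zeta\circ h_j)\colon g_j,h_j\in\Ham(\omega)\Big\}.
\]

\begin{thm}\label{geom}
Let $\xi_1,\dots,\xi_m,\zeta\in C(X)$ satisfy $\osc\xi_i\le\osc\zeta$ for all $i$. If $\eta\in C(X)$ is in the $L^1$ closure of $\cO(\xi_1)+\dots+\cO(\xi_m)$, then it is in the uniform closure of
\[
\cO(\xi_1)+\dots+\cO(\xi_m)+\Delta_{24n}(\zeta).
\]
\end{thm}

By a lemma of Katok, recalled in section 2, the $L^1$ closure of $\cO(\xi)$ contains all strict rearrangements of $\xi$. Hence any continuous strict rearrangement of $\xi\in C(X)$ is a uniform limit of sums $\sum\pm\,\xi\circ g_j$ with $48n+1$ terms.

The proof of Theorem \ref{geom} has two ingredients. In section 2 we show that any number of copies of a set of small measure can be moved, by uniformly small Hamiltonian diffeomorphisms, so that no point lies in more than $4n$ of them. This keeps the errors in an $L^1$ approximation from piling up. In section 3 we show that an error of controlled height and small support can be approximated using a bounded number of pull backs of $\zeta$, however irregular $\zeta$ and the error may be.

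Finally, the loss in Theorem \ref{main} is real, and it must grow with the dimension. Let $\ell$ be the cup length of $X$, the largest number of real cohomology classes of positive degree whose product is nonzero. Always $\ell\ge n$, because $[\omega]^n\ne0$, and for tori $\ell=2n$.

\begin{thm}\label{sharp}
There are an even invariant $p$ satisfying \eqref{sub}, and equidistributed $\xi,\eta\in C^\infty(X)$, such that $p(\xi)=1$ and $p(\eta)\ge2\ell-1$. If $\ell\ge2$, then for each $r\in(0,1)$ there is an invariant $r$--norm that is not invariant under strict rearrangements.
\end{thm}

So on every $X$ the best factor in Theorem \ref{main}(ii) lies between $2n-1$ and $48n+1$. Likewise, $24n$ in \eqref{ineq} and in Theorem \ref{geom} cannot be replaced by a number less than $\ell-1$. We do not determine the best constants exactly.

\section{Sets of small measure in general position}

Fix a Riemannian metric on $X$. A Hamiltonian diffeomorphism will be said to be supported in an open set if it is generated by a time dependent Hamiltonian with compact support in that set. In this section we prove the following.

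\begin{lem}\label{genpos}
Given $m\in\bN$ and $r>0$, there is a $\delta>0$ with this property. If $E\subset X$ is compact and $\mu(E)<\delta$, there are $\theta_1,\dots,\theta_m\in\Ham(\omega)$, moving every point by less than $r$, such that for each $x\in X$ the relation $\theta_j(x)\in E$ holds for at most $4n$ values of $j$.
\end{lem}

The proof combines two old devices. One is to permute small cubes by Hamiltonian diffeomorphisms, as in \cite{K} and \cite[Section 4]{P}. The other, due to Kolmogorov and Ostrand \cite{Os}, is to use many families of small disjoint sets, each point being missed by only a few of the families.

By a grid of mesh $\rho$ in $\bR^{2n}$ we mean the collection of closed cubes cut out by the hyperplanes $x_\nu\in t_\nu+\rho\bZ$, $1\le\nu\le2n$, where the $x_\nu$ are the standard symplectic coordinates and $t_\nu\in\bR$. Two cubes are adjacent if they share a face of codimension one.

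\begin{lem}\label{cubes}
Let $Q_1,\dots,Q_N$ be distinct cubes of a grid, whose adjacency graph is connected. Given compact $C_i\subset\inter Q_i$ and a permutation $\pi$ of $1,\dots,N$, there is a Hamiltonian diffeomorphism $\theta$, supported in $\inter\bigcup Q_i$, such that $\theta(C_i)\subset Q_{\pi(i)}$ for all $i$.
\end{lem}

\begin{proof}
Enlarge the $C_i$ to congruent cubes, concentric with and parallel to the $Q_i$. Transpositions of adjacent cubes generate all permutations. So it suffices, for adjacent $Q_i,Q_j$, to interchange the sets $C_i,C_j$ by a Hamiltonian diffeomorphism supported in $\inter(Q_i\cup Q_j)$.

Write $Q_i\cup Q_j=R\times D$, where $R$ is a rectangle in a symplectic coordinate plane, centered at $0$, say. Choose a smooth convex curve in $\inter R$, symmetric about $0$, that surrounds the projection of $C_i\cup C_j$. Let $H$ be the function on $\bR^2\setminus\{0\}$ that is homogeneous of degree two and equals $1$ on the curve. Its Hamiltonian flow commutes with dilations and with $-\mathrm{id}$. Hence all its orbits have the same period $T$, and the time $T/2$ map is $-\mathrm{id}$. Now view $H$ as a function on $(\bR^2\setminus\{0\})\times D$. The orbits through $C_i\cup C_j$ fill a compact subset of $(\inter R\setminus\{0\})\times\inter D$. Cut off $H$ outside a neighborhood of this subset, and take the time $T/2$ map.
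\end{proof}

\begin{lem}\label{sard}
Let $f_1,\dots,f_N$ be smooth real functions on open subsets of $X$, not necessarily distinct, and let $\Lambda\subset\bR$ be countable. For almost every $(t_1,\dots,t_N)\in\bR^N$, no $x\in X$ satisfies $f_i(x)\in t_i+\Lambda$ for more than $2n$ values of $i$.
\end{lem}

\begin{proof}
Any $2n+1$ of the $f_i$ define a smooth map of an open subset of $X$ into $\bR^{2n+1}$. Its image has measure zero, and so has a countable union of translates of the image.
\end{proof}

We will also use a consequence of compactness: if no point lies in more than $2n$ of finitely many closed subsets of $X$, the same is true of small enough open neighborhoods of these sets.

\begin{proof}[Proof of Lemma \ref{genpos}]
Choose finitely many Darboux charts, and on each a positive multiple $f_\alpha$ of the squared Euclidean norm, so that the sets $\{f_\alpha\le2\}$ are compact coordinate balls of diameter $<r$ in $X$, and the sets $\{f_\alpha<1\}$ cover $X$. By Lemma \ref{sard} there are $t_{\alpha j}\in(1,2)$ such that no point lies in more than $2n$ of the sets
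\[
\Sigma_j=\bigcup_\alpha\{f_\alpha=t_{\alpha j}\},\qquad j=1,\dots,m.
\]
Choose open $V_j\supset\Sigma_j$, $V_j\ne X$, with the same property, and put $A_j=X\setminus V_j$.

Each component $\Omega$ of $X\setminus\Sigma_j$ is contained in one of our balls, and we equip it with the coordinates of such a ball. Only finitely many components meet the compact set $A_j$. From now on $(j,\Omega)$ ranges over the finitely many pairs with $\Omega\cap A_j\neq\emptyset$. As $\Omega\cap A_j$ is compact and $\Omega$ is not, the open set $\Omega\setminus A_j$ is nonempty. We let
\[
\delta=\min_{(j,\Omega)}\mu(\Omega\setminus A_j)>0.
\]

Suppose $E$ is compact and $\mu(E)<\delta$. For each pair, $\mu(\Omega\setminus E)>\mu(\Omega\cap A_j)$, so there is a compact $B\subset\Omega\setminus E$ with $\mu(B)>\mu(\Omega\cap A_j)$. Take a connected open $\Omega'\subset\subset\Omega$ containing $B$ and $\Omega\cap A_j$. If $\rho$ is small enough, every grid of mesh $\rho$ in the coordinates of $\Omega$ has the following properties:
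\begin{itemize}
\item[(a)] the cubes that meet $\Omega'$ lie in $\Omega$, and their adjacency graph is connected;
\item[(b)] the cubes that meet $B$ are disjoint from $E$;
\item[(c)] more cubes meet $B$ than meet $\Omega\cap A_j$.
\end{itemize}
Connectedness in (a) holds because the faces of codimension two do not disconnect $\Omega'$. As for (c), the cubes that meet $B$ have total measure at least $\mu(B)$, while the total measure of those that meet $\Omega\cap A_j$ tends to $\mu(\Omega\cap A_j)$ as $\rho\to0$.

Fix one such $\rho$ for all pairs, and a grid for each pair. Let $W_j$ be the union of the boundaries of the cubes in (a), over all $\Omega$ paired with $j$. By Lemma \ref{sard}, applied to the coordinate functions and $\Lambda=\rho\bZ$, the grids can be positioned so that no point lies in more than $2n$ of the $W_j$. Choose open $V_j'\supset W_j$ with the same property.

Given $(j,\Omega)$, by (c) some permutation of the cubes in (a) sends those that meet $A_j$ to cubes that meet $B$. Apply Lemma \ref{cubes} to this permutation and to the compact sets $Q\setminus V_j'\subset\inter Q$. In view of (b), we obtain a Hamiltonian diffeomorphism, supported in $\Omega$, that maps $(\Omega\cap A_j)\setminus V_j'$ into $X\setminus E$. Let $\theta_j$ be the product of these diffeomorphisms over the disjoint sets $\Omega$ paired with $j$. It moves points by less than $r$, and $\theta_j(x)\in E$ implies $x\in V_j\cup V_j'$. For a given $x$ this can happen for at most $2n+2n$ values of $j$.
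\end{proof}

Katok's Basic Lemma \cite[Section 3]{K} will be used in the following form.

\begin{lem}[{\cite[Lemma 3.2]{L}}]\label{katok}
If $\xi,\eta\in L^1(X)$ are equidistributed, then $\eta$ is an $L^1$ limit of functions $\xi\circ g$, $g\in\Ham(\omega)$.
\end{lem}

Together with Lemma \ref{genpos} it gives a covering statement. This is a relative of the construction of Darboux atlases by Rudyak and Schlenk \cite{RS}, who attribute the idea to Gromov.

\begin{lem}\label{cover}
Let $K\subset X$ be compact, $P\subset X$ open, and $\mu(K)<\mu(P)$. For any $m\in\bN$ there are $g_1,\dots,g_m\in\Ham(\omega)$ such that each point of $K$ lies in at least $m-4n$ of the sets $g_j^{-1}P$.
\end{lem}

\begin{proof}
Choose $r>0$ so that the closed $r$--neighborhood $K'$ of $K$ has $\mu(K')<\mu(P)$, and let $\delta$ be as in Lemma \ref{genpos}. Apply Lemma \ref{katok} to the characteristic functions of $K'$ and of a subset of $P$ of the same measure. It gives a $g\in\Ham(\omega)$ for which the compact set $E=K'\setminus g^{-1}P$ has measure $<\delta$. Take the corresponding $\theta_j$ and put $g_j=g\circ\theta_j$. If $x\in K$, then $\theta_j(x)\in K'$, so $g_j(x)\in P$ unless $\theta_j(x)\in E$.
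\end{proof}

\section{Functions of small support}

In what follows, distances between functions are measured in $\|\ \|_\infty$. The aim of this section is

\begin{lem}\label{small}
Given $\zeta\in C(X)$ and $\var>0$, there is a $\delta>0$ such that every $f\in C(X)$ with $\|f\|_\infty\le4n\osc\zeta$ and $\mu(\supp f)<\delta$ is within $\var$ of an element of $\Delta_{24n}(\zeta)$.
\end{lem}

It is a consequence of a local statement.

\begin{lem}\label{local}
Given $\zeta\in C(X)$ and $\var>0$, there is a nonempty open $P\subset X$ such that every $f\in C(X)$ with $\|f\|_\infty\le2\osc\zeta$ and $\supp f\subset P$ is within $\var$ of an element of $\Delta_4(\zeta)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{small}]
Take $P$ from Lemma \ref{local}, with $\var/(6n)$ in place of $\var$, and let $\delta=\mu(P)$. Given $f$, Lemma \ref{cover} provides $g_1,\dots,g_{6n}$ such that each point of $\supp f$ lies in at least $2n$ of the sets $g_j^{-1}P$. By compactness there are continuous $\chi_j\colon X\to[0,1]$, supported in $g_j^{-1}P$, with $\sum\chi_j\ge2n$ on $\supp f$. The functions
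\[
f_j=\frac{\chi_jf}{\max(2n,\sum_i\chi_i)}
\]
add up to $f$, and $\|f_j\|_\infty\le2\osc\zeta$. Lemma \ref{local} applies to $f_j\circ g_j^{-1}$. Since $\Delta_4(\zeta)$ is invariant under $\Ham(\omega)$, each $f_j$ is within $\var/(6n)$ of an element of $\Delta_4(\zeta)$. Now sum over $j$.
\end{proof}

Local decompositions of bounded length also occur in \cite{BO} and \cite[Theorem 3.1]{BS1}. In the latter the function being pulled back is a Darboux coordinate, so the admissible height of $f$ depends on the size of a chart in which that function is linear. In Lemma \ref{local} we must reach the full oscillation of $\zeta$, although $\zeta$ need not be monotone along any path from its minimum to its maximum. We get around this by following two paths at once, in a variant of the mountain climbing problem \cite{W}.

\begin{lem}\label{climb}
Let $F\colon[0,1]\to[0,1]$ be continuous, $F(0)=0$, $F(1)=1$, and let $\var>0$. There are continuous $\alpha,\beta\colon[-1,1]\to[0,1]$ such that
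\[
|F(\beta(t))-F(\alpha(t))-t|\le\var,\qquad -1\le t\le1.
\]
\end{lem}

\begin{proof}
On the square $S=[0,1]^2$ let $G(a,b)=F(b)-F(a)$. Fix an integer $M\ge2/\var$ and put $t_i=i/M$, $i\in\bZ$. Let $b_0=0$, and for $1\le i\le M$ let $b_i$ be the largest solution of $F(b)=t_i$. Then $b_0<b_1<\dots<b_M$, and $F\ge t_i$ on $[b_i,1]$.

For $0\le i<M$ the relatively open sets $U=\{G>t_{i-1}\}$ and $V=\{G<t_{i+2}\}$ cover $S$. The points $(0,b_i)$ and $(0,b_{i+1})$ are joined in $U$ by a straight segment, on which $G\ge t_i$. They are joined in $V$ by the broken line through $(1,b_i)$ and $(1,b_{i+1})$, on which $G\le t_{i+1}$. Since $H_1(S)=0$, the Mayer--Vietoris sequence shows that $H_0(U\cap V)\to H_0(U)\oplus H_0(V)$ is injective. So the two points are joined by a path in $U\cap V$, which we parametrize by $[t_i,t_{i+1}]$.

These paths combine to a path $(\alpha,\beta)\colon[0,1]\to S$, starting at $(0,0)$, that satisfies $|G(\alpha(t),\beta(t))-t|\le2/M$. Extend it by $\alpha(-t)=\beta(t)$, $\beta(-t)=\alpha(t)$.
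\end{proof}

For the rest of the section Darboux coordinates are written $(x,y,z)$, where $x,y\in\bR$ are conjugate and $z\in\bR^{2n-2}$. If $n=1$, the variable $z$ is absent.

\begin{lem}\label{profile}
Let $\zeta\in C(X)$, $\osc\zeta=1$, and $\var>0$. There is a Darboux cube $Q=(-\rho,\rho)^{2n}$ in $X$ such that for every continuous $Z\colon\bR\to[-1,1]$ some $u\in\Delta_1(\zeta)$ satisfies $|u-Z(x)|\le\var$ on $Q$.
\end{lem}

Note that $Q$ does not depend on $Z$.

\begin{proof}
We can assume $\min\zeta=0$. Take Darboux coordinates centered at a point $o$, and an $H\in C^\infty(X)$ that equals $x$ near $o$. Let $\varphi^s$ be the Hamiltonian flow of $H$, and fix $s_0>0$ with $\varphi^{s_0}(o)\ne o$. The group $\Ham(\omega)$ is transitive on ordered pairs of distinct points. After replacing $\zeta$ by an element of $\cO(\zeta)$, which does not change $\Delta_1(\zeta)$, we can therefore assume that
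\[
F(a)=\zeta(\varphi^{as_0}(o)),\qquad 0\le a\le1,
\]
has $F(0)=0$ and $F(1)=1$. Choose $Q$ so small that $H=x$ on $Q$, and $|\zeta\circ\varphi^{as_0}-F(a)|\le\var/4$ on $Q$ for all $a\in[0,1]$.

If $A\colon\bR\to[0,1]$ is smooth and $\Theta'=s_0A$, the time one map of the Hamiltonian $\Theta\circ H$ is
\[
g_A(w)=\varphi^{s_0A(H(w))}(w),\qquad w\in X.
\]
Thus $|\zeta\circ g_A-F(A(x))|\le\var/4$ on $Q$. Take $\alpha,\beta$ from Lemma \ref{climb}, with $\var/4$ in place of $\var$. Given $Z$, choose smooth $A,B\colon\bR\to[0,1]$ so close to $\alpha\circ Z$ and $\beta\circ Z$ on $[-\rho,\rho]$ that $|F\circ B-F\circ A-Z|\le\var/2$ there. Then $u=\zeta\circ g_B-\zeta\circ g_A$ has the required property.
\end{proof}

The next lemma is close to \cite[Proposition 2.3]{BS1}, which solves $x\circ\psi-x=v$ on a subcube when the whole gradient of $v$ is small. We can only assume a bound on $\partial_xv$, and we need to control $x\circ\psi$ everywhere.

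\begin{lem}\label{shear}
Let $I\subset\bR$ be an open interval, $D\subset\bR^{2n-2}$ open, $\sigma>0$, and $0<\var<1$. Suppose $v\in C^\infty(\bR^{2n})$ has compact support in $I\times(0,\sigma)\times D$, and $|\partial_xv|\le1-\var$. Then there is a Hamiltonian diffeomorphism $\psi$, supported in $I\times(-\sigma/\var,\sigma)\times D$, such that
\[
\|x\circ\psi-x-v\|_\infty\le\var\|v\|_\infty.
\]
\end{lem}

\begin{proof}
The map $(x,y,z)\mapsto(x+v,y,z)$ is a diffeomorphism of $\bR^{2n}$, equal to the identity off $\supp v$. Write its inverse as $(t,y,z)\mapsto(t+k(t,y,z),y,z)$. Then $\supp k\subset\supp v$, $\|k\|_\infty=\|v\|_\infty$, and $0<1+\partial_tk\le1/\var$. We add to $k$ a slow reversed copy of itself, supported in $\{y<0\}$:
\[
K(t,y,z)=k(t,y,z)-\var k(t,-\var y,z).
\]
The two terms have disjoint supports, and $\partial_tK>-1$ everywhere. Hence $\Phi_s(t,y,z)=(t+sK,y,z)$ is a diffeomorphism for $0\le s\le1$. Let $a_s$ be the first component of $\Phi_s^{-1}$. Then $a_0=x$. Where $y\ge0$, we have $a_1=x+v$; where $y\le0$, we have $v=0$ and $|a_1-x|\le\var\|v\|_\infty$. So it is enough to find $\psi$ with $x\circ\psi=a_1$.

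We use the sign convention $\sgrad H=(\partial_xH)\partial_y-(\partial_yH)\partial_x+\sgrad_zH$, the last term being the symplectic gradient in the variables $z$. We will find a smooth family $H_s$, supported in a fixed compact subset of $I\times(-\sigma/\var,\sigma)\times D$, such that
\begin{equation}\label{moser}
(\sgrad a_s)H_s=\partial_sa_s.
\end{equation}
Equivalently, $\partial_sa_s+(\sgrad H_s)a_s=0$. The isotopy $\psi_s$ generated by $H_s$ then satisfies $a_s\circ\psi_s=x$, and we can take $\psi=\psi_1^{-1}$.

Put $c=(\partial_xa_s)\circ\Phi_s>0$. Differentiating $a_s\circ\Phi_s=t$ gives
\[
(\partial_sa_s)\circ\Phi_s=-cK,\qquad (d_za_s)\circ\Phi_s=-sc\,d_zK.
\]
As $\sgrad a_s$ annihilates $a_s$, in the coordinates $(t,y,z)$ it becomes $c(\partial_y-s\sgrad_zK)$. Therefore, in terms of $h_s=H_s\circ\Phi_s$, equation \eqref{moser} reads $(\partial_y-s\sgrad_zK)h_s=-K$. A solution, smooth in all variables including $s$, is
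\begin{equation}\label{sol}
h_s(t,y_0,z_0)=-\int_{-\infty}^{y_0}K(t,y,z(y))\,dy,
\end{equation}
where $z(y)$, $y\in\bR$, is determined by
\begin{equation}\label{ode}
z'(y)=-s(\sgrad_zK)(t,y,z(y)),\qquad z(y_0)=z_0.
\end{equation}

It remains to check the support. Choose compact $I'\subset I$, $D'\subset D$, and $\sigma'\in(0,\sigma)$ with $\supp v\subset I'\times(0,\sigma']\times D'$. The integrand in \eqref{sol} vanishes if $t\notin I'$ or $y_0\le-\sigma'/\var$. It also vanishes if $z_0\notin D'$, for then $z(y)$ is constant. Next, for $y\le0$ we have $K(t,y,\cdot)=-\var K(t,-\var y,\cdot)$. It follows that on $(-\infty,0]$ both $z(y)$ and $z(-\var y)$ solve the differential equation in \eqref{ode}. They agree at $0$, so they coincide, and
\[
\int_{-\infty}^0K(t,y,z(y))\,dy=-\var\int_{-\infty}^0K(t,-\var y,z(-\var y))\,dy=-\int_0^\infty K(t,y,z(y))\,dy.
\]
Thus $h_s=0$ for $y_0\ge\sigma'$ as well, and $h_s$ is supported in $I'\times[-\sigma'/\var,\sigma']\times D'$. Since $\Phi_s$ is the identity off this set, $H_s$ is supported there too.
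\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Constant $\zeta$ being trivial, we can assume $\osc\zeta=1$. It suffices to take $0<\var<1$ and achieve an error of $21\var$. With $Q=(-\rho,\rho)^{2n}$ from Lemma \ref{profile}, let
\[
\sigma=\var\rho,\qquad D=(-\rho,\rho)^{2n-2},\qquad P=(-\rho,\rho)\times(0,\sigma)\times D.
\]
Suppose $\supp f\subset P$ and $\|f\|_\infty\le2$. We regard functions with compact support in $Q$ as defined both on $X$ and on $\bR^{2n}$. For $\lambda>0$ and $i\in\bZ$ put
\[
I_i=((i-1)\lambda,(i+1)\lambda),\qquad \tau_i(x)=(1-|x/\lambda-i|)^+,\qquad f_i=f(i\lambda,y,z)\tau_i(x).
\]
Then $\sum f_i$ is the piecewise linear interpolant of $f$ in the variable $x$. Fix $\lambda$ so small that it is within $\var$ of $f$, and that $I_i\subset\subset(-\rho,\rho)$ whenever $f_i\ne0$. We will approximate the sum of the $f_i$ with even $i$, within $10\var$, by an element of $\Delta_2(\zeta)$. The odd $i$ are treated in the same way, and the lemma will follow.

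The intervals $I_i$ with even $i$ are disjoint. Let $Z\colon\bR\to[-1,1]$ be continuous, affine on each of them, and alternately $1$ and $-1$ at their endpoints. Its slope on $I_i$ is $s_i=\pm1/\lambda$. Choose $u\in\Delta_1(\zeta)$ with $|u-Z(x)|\le\var$ on $Q$.

From now on $i$ ranges over the even indices with $f_i\ne0$. The function $f_i/(2s_i)$ is bounded by $\lambda$, and has Lipschitz constant at most $1$ in $x$. By mollifying
\[
(1-\var)f(i\lambda,y,z)(\tau_i(x)-\var)^+/(2s_i)
\]
we obtain a smooth $v_i$, with compact support in $I_i\times(0,\sigma)\times D$, such that
\[
|\partial_xv_i|\le1-\var,\qquad |v_i|\le\lambda,\qquad |v_i-f_i/(2s_i)|\le3\var\lambda.
\]
Lemma \ref{shear}, applied to $\pm v_i$, gives Hamiltonian diffeomorphisms $\psi_i^\pm$ supported in the disjoint boxes $\Omega_i=I_i\times(-\rho,\sigma)\times D\subset Q$. Let $\psi^\pm\in\Ham(\omega)$ be the product of the $\psi_i^\pm$. On $\Omega_i$ the function
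\[
Z(x\circ\psi^+)-Z(x\circ\psi^-)=s_i(x\circ\psi^+-x\circ\psi^-)
\]
is within $2\var$ of $2s_iv_i$, hence within $8\var$ of $f_i$. Therefore $u\circ\psi^+-u\circ\psi^-\in\Delta_2(\zeta)$ is within $10\var$ of $f_i$ on $\Omega_i$. Outside $\bigcup\Omega_i$ it vanishes, while each $f_i$ vanishes outside $\Omega_i$. This is the approximation we wanted.
\end{proof}

\section{Proof of Theorem \ref{geom}}

We first split $\eta$ into continuous summands that are nearly equidistributed with the $\xi_i$.

\begin{lem}\label{split}
Let $\xi_1,\dots,\xi_m\in C(X)$, and suppose $\eta\in C(X)$ is in the $L^1$ closure of $\cO(\xi_1)+\dots+\cO(\xi_m)$. For every $\var>0$ there are $\eta_i\in C(X)$ and measurable strict rearrangements $\xi_i'$ of $\xi_i$ such that
\[
\eta=\sum\eta_i,\qquad \eta_i(X)\subset\xi_i(X),\qquad |\eta_i-\xi_i'|\le\var\quad\text{a.e.}
\]
\end{lem}

\begin{proof}
Write $\xi_i(X)=[a_i,b_i]$. Then $\sum a_i\le\eta\le\sum b_i$ almost everywhere, hence everywhere. Given $u_i\in\cO(\xi_i)$, put $e_0=\eta-\sum u_i$, and define continuous functions recursively by
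\[
\eta_i=\max\big(a_i,\min(b_i,u_i+e_{i-1})\big),\qquad e_i=u_i+e_{i-1}-\eta_i,\qquad 1\le i\le m.
\]
At each point $e_i$ lies between $0$ and $e_{i-1}$, so $|\eta_i-u_i|\le|e_0|$. Also, $\eta=\sum\eta_i+e_m$. If $e_m>0$ at some point, then all $e_i>0$ and all $\eta_i=b_i$ there, contradicting $\eta\le\sum b_i$. Similarly $e_m<0$ is impossible. Thus $\eta=\sum\eta_i$.

Do this along a sequence of choices of the $u_i$ for which $e_0\to0$ in $L^1$, and call the resulting functions $\eta_i^k$, $k\in\bN$. Denote by $f^\star$ the decreasing function on $(0,1)$ that has the same distribution as a bounded measurable $f\colon X\to\bR$. Since $f\mapsto f^\star$ does not increase $L^1$ distances and $u_i^\star=\xi_i^\star$, we have $(\eta_i^k)^\star\to\xi_i^\star$ in $L^1$. The support of the distribution of $\xi_i$ is the whole interval $[a_i,b_i]$. Hence $\xi_i^\star$ is continuous, with limits $b_i$ at $0$ and $a_i$ at $1$. By monotonicity $(\eta_i^k)^\star\to\xi_i^\star$ locally uniformly on $(0,1)$. Since $a_i\le(\eta_i^k)^\star\le b_i$, the convergence is uniform near the endpoints too.

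Fix $k$ so that $|(\eta_i^k)^\star-\xi_i^\star|\le\var$ for all $i$, and let $\eta_i=\eta_i^k$. By Ryff's theorem \cite[Chapter 2, Section 7]{BSh} there are measure preserving maps $T_i\colon X\to(0,1)$ with $\eta_i=\eta_i^\star\circ T_i$ a.e. Put $\xi_i'=\xi_i^\star\circ T_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
Fix $\var>0$ and take $\eta_i,\xi_i'$ as in Lemma \ref{split}. Choose $r>0$ so that the values of each $\eta_i$ at points of distance $<r$ differ by less than $\var$. Let $\delta>0$ be small enough for Lemma \ref{genpos}, with $m$ and $r$, and for Lemma \ref{small}, with $\zeta$ and $\var$. By Lemma \ref{katok} we can find $g_i\in\Ham(\omega)$ with $\xi_i\circ g_i$ so close to $\xi_i'$ in $L^1$ that the compact set
\[
E=\bigcup_{i=1}^m\{|\eta_i-\xi_i\circ g_i|\ge2\var\}
\]
has measure $<\delta/m$. Let $\theta_1,\dots,\theta_m$ be the diffeomorphisms that Lemma \ref{genpos} associates with $E$, and consider the errors
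\[
w_i=\eta_i-\xi_i\circ g_i\circ\theta_i=(\eta_i-\eta_i\circ\theta_i)+(\eta_i-\xi_i\circ g_i)\circ\theta_i.
\]
The first expression shows that $|w_i|\le\osc\xi_i\le\osc\zeta$ everywhere. The second shows that $|w_i|\le3\var$ off $\theta_i^{-1}E$. Hence the continuous function $f_i=(w_i-3\var)^+-(-w_i-3\var)^+$ is within $3\var$ of $w_i$, is bounded by $\osc\zeta$, and is supported in $\theta_i^{-1}E$. At any point at most $4n$ of the $f_i$ are nonzero. So $f=\sum f_i$ satisfies
\[
\|f\|_\infty\le4n\osc\zeta,\qquad \mu(\supp f)\le m\mu(E)<\delta.
\]
By Lemma \ref{small}, $f$ is within $\var$ of some $h\in\Delta_{24n}(\zeta)$, and
\[
\Big\|\eta-\sum_{i=1}^m\xi_i\circ g_i\circ\theta_i-h\Big\|_\infty=\Big\|\sum_{i=1}^m w_i-h\Big\|_\infty\le(3m+1)\var.
\]
Since $m$ is fixed and $\var$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

Continuity will come from the theorem of Buhovsky and Stoki\'c, by the argument they use for norms.

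\begin{thm}[{\cite[Theorem 1]{BS1}}]\label{BS}
Let $u\in C^\infty(X)$ be nonzero, with $\int u\,d\mu=0$. There is an $N=N(u)\in\bN$ such that any $f\in C^\infty(X)$ with $\int f\,d\mu=0$ and $\|f\|_\infty\le1$ is a sum of $N$ elements of $\cO(u)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $u$ and $N$ as above. Suppose $f\in C^\infty(X)$ and $\|f\|_\infty\le t$, where $t>0$, and let $c=\int f\,d\mu$. Theorem \ref{BS}, applied to $(f-c)/(2t)$, gives
\[
p(f)\le p(c)+Np(2tu),\qquad |c|\le t.
\]
By \eqref{sub} the right hand side tends to $0$ with $t$, uniformly in $f$. Since $|p(\xi)-p(\eta)|\le\max(p(\xi-\eta),p(\eta-\xi))$, this proves uniform continuity.

Now let $\xi_1,\dots,\xi_m,\eta$ be smooth, with $\eta$ in the $L^1$ closure of $\sum\cO(\xi_i)$. If $\zeta$ is smooth and $\osc\zeta\ge\max_i\osc\xi_i$, then on $\sum\cO(\xi_i)+\Delta_{24n}(\zeta)$ we have
\[
p\le\sum p(\xi_i)+24n\big(p(\zeta)+p(-\zeta)\big).
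\]
By Theorem \ref{geom} and continuity the same bound holds at $\eta$. Taking the infimum over $\zeta$,
\begin{equation}\label{general}
p(\eta)\le\sum_{i=1}^mp(\xi_i)+24n\,d_p\big(\max_i\osc\xi_i\big).
\end{equation}
If $\xi,\eta$ are equidistributed, Lemma \ref{katok} allows us to take all $\xi_i=\xi/m$, and we obtain \eqref{ineq}.

(i) If $p$ is positively homogeneous, \eqref{ineq} reads $p(\eta)\le p(\xi)+24n\,d_p(\osc\xi)/m$, and we let $m\to\infty$. Suppose instead that $d_p(t)=0$ for some $t>0$. The function $d_p$ is nonnegative and increasing, and $d_p(kt)\le kd_p(t)$ for $k\in\bN$ by subadditivity. So $d_p$ vanishes identically, and we take $m=1$. In both cases $p(\eta)\le p(\xi)$, and the reverse inequality follows on interchanging $\xi$ and $\eta$.

(ii) An even $p$ is nonnegative, as $2p(\xi)\ge p(0)=0$. Define
\begin{equation}\label{q}
q(\eta)=\inf\sum_{i=1}^mp(\xi_i),
\end{equation}
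the infimum taken over all $m$ and all $\xi_1,\dots,\xi_m\in C^\infty(X)$ such that $\eta$ is in the $L^1$ closure of $\sum\cO(\xi_i)$. Then $q$ is even and subadditive, and $q\le p$. The closures in question are $L^1$ closed and $\Ham(\omega)$ invariant. By Lemma \ref{katok} they are invariant under strict rearrangements, and therefore so is $q$. Finally, taking for $\zeta$ the $\xi_i$ of largest oscillation shows that $d_p(\max_i\osc\xi_i)\le2\sum p(\xi_i)$. Hence \eqref{general} gives $p\le(48n+1)q$.
\end{proof}

\section{Proof of Theorems \ref{qconvex} and \ref{qnorm}}

\begin{proof}[Proof of Theorem \ref{qconvex}]
We pass to Minkowski functionals, as in \cite[Section 4]{L}. Suppose $C=\{p<c\}$ is nonempty. Then it contains a constant $a$. Indeed, if $\xi\in C$ is not constant and $a=\int\xi\,d\mu$, Theorem \ref{BS} with $u=\xi-a$ and $f=0$ exhibits $a$ as an average of finitely many elements of $\cO(\xi)$.

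The convex set $C$ meets each line in a relatively open set. Therefore
\[
q(\xi)=\inf\{\lambda>0\colon a+\xi/\lambda\in C\}
\]
is finite, subadditive, and positively homogeneous, and $C=a+\{q<1\}$. It is also invariant and satisfies \eqref{sub}. By Theorem \ref{main}, $q$ is continuous for $\|\ \|_\infty$ and invariant under strict rearrangements. Hence $C$ is $\|\ \|_\infty$--open and invariant under strict rearrangements. As $c$ is arbitrary, $p$ is upper semicontinuous for $\|\ \|_\infty$ and invariant under strict rearrangements.

For lower semicontinuity, suppose $\xi_k\in C$ converge uniformly to $\xi\in C^\infty(X)$. Then $q(\xi-a)\le1$, so $a+t(\xi-a)\in C$ for $0\le t<1$. Letting $t\to1$ gives $p(\xi)\le c$, as needed. The last statement of the theorem holds because convex functions $\bR\to\bR$ are continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qnorm}]
Suppose first that $\|\ \|$ is an invariant $r$--norm. Theorem \ref{main} applies to $p=\|\ \|^r$. Continuity at $0$ and homogeneity give $\|\ \|\le c\|\ \|_\infty$ with some $c$. The function $q$ of \eqref{q} satisfies $q(t\eta)=|t|^rq(\eta)$. So $q^{1/r}$ is an $r$--norm, invariant under strict rearrangements, and
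\[
q^{1/r}\le\|\ \|\le(48n+1)^{1/r}q^{1/r}.
\]
If $\|\ \|$ is not invariant under strict rearrangements, then $d_p(1)>0$ by Theorem \ref{main}(i). By homogeneity $\osc\xi\le c'\|\xi\|$ for all $\xi$, with some $c'$. If $a$ is any value of $\xi$, then
\[
|a|^r\|1\|^r\le\|\xi\|^r+\|\xi-a\|^r\le\|\xi\|^r+(c\osc\xi)^r\le\big(1+(cc')^r\big)\|\xi\|^r.
\]
Thus $\|\ \|$ is equivalent to $\|\ \|_\infty$.

For a general quasinorm define $r$ by $(2\kappa)^r=2$. The Aoki--Rolewicz theorem, see \cite[Chapter 1]{KPR}, says that
\[
\|\xi\|'=\inf\Big\{\Big(\sum_{i=1}^m\|\xi_i\|^r\Big)^{1/r}\colon m\in\bN,\ \xi=\sum_{i=1}^m\xi_i\Big\}
\]
is an $r$--norm with $4^{-1/r}\|\ \|\le\|\ \|'\le\|\ \|$. It is invariant if $\|\ \|$ is, and the first part of the proof applies to it.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

The obstruction is topological. It is the Lusternik--Schnirelmann bound, which in \cite{RS} limits how few Darboux balls can cover $X$.

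Fix a smooth triangulation of $X$, and let $U$ be the union of its open simplices of dimension $2n$. Thus $\mu(U)=1$. Identify each of these simplices diffeomorphically with $\bR^{2n}$, and let $R\colon U\to[0,\infty)$ be the Euclidean norm in these coordinates. The function $v(s)=\mu\{R<s\}$ is a homeomorphism $[0,\infty)\to[0,1)$, smooth on $(0,\infty)$, and $w=v\circ R$ is uniformly distributed in $[0,1]$. Choose a smooth $\chi\colon[0,1]\to[0,1]$, equal to $1$ near $0$, with $\chi(t)+\chi(1-t)=1$. Put
\[
\xi=\begin{cases}\chi\circ w&\text{on }U\\0&\text{on }X\setminus U,\end{cases}\qquad\qquad\eta=1-\xi.
\]
Since $\xi$ has compact support in $U$ and is constant near the zeros of $R$, both functions are smooth. They are equidistributed, because $\eta=\chi\circ(1-w)$ on $U$. In particular, both have mean $1/2$.

\begin{lem}\label{LS}
If $f=\sum_{i=1}^a\xi\circ g_i-\sum_{j=1}^b\xi\circ h_j$, where $a,b\ge0$ and $g_i,h_j\in\Ham(\omega)$, and if $\|\eta-f\|_\infty<1/2$, then $a\ge\ell$ and $b=a-1$.
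\end{lem}

\begin{proof}
Integration gives $|1-(a-b)|<1$, so $b=a-1$. On $X\setminus U$ we have $\eta=1$, hence $f>0$, and so at each point there some $\xi\circ g_i$ is positive. This means that the $a+1$ open sets $U,g_1^{-1}U,\dots,g_a^{-1}U$ cover $X$. Each is a disjoint union of cells, so that cohomology classes of positive degree restrict to zero on it. It follows that any product of $a+1$ such classes vanishes on $X$. Thus $a+1>\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $\zeta\in C^\infty(X)$ let
\[
p(\zeta)=\inf\Big\{a+b+4\ell\,\Big\|\zeta-\sum_{i=1}^a\xi\circ g_i+\sum_{j=1}^b\xi\circ h_j\Big\|_\infty\Big\},
\]
the infimum taken over all $a,b\ge0$ and $g_i,h_j\in\Ham(\omega)$. This function is invariant, even, and subadditive. Since $0\le p\le4\ell\|\ \|_\infty$, it satisfies \eqref{sub}. We have $p(\xi)=1$, because the choice $a=b=0$ gives $4\ell$, any other gives at least $1$, and $1$ is attained. When $\zeta=\eta$, either the last term is at least $2\ell$, or else $a+b\ge2\ell-1$ by Lemma \ref{LS}. Hence $p(\eta)\ge2\ell-1$.

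Now suppose $\ell\ge2$ and $0<r<1$. For $M\in\bN$ let
\[
p_M(\zeta)=\inf\Big\{\sum_i|c_i|^r+M\Big\|\zeta-\sum_ic_i\,\xi\circ g_i\Big\|_\infty^r\Big\},
\]
the infimum taken over all finite families $c_i\in\bR$, $g_i\in\Ham(\omega)$. Then $(p_M+\|\ \|_\infty^r)^{1/r}$ is an invariant $r$--norm. As $p_M(\xi)\le1$ and $\|\xi\|_\infty=\|\eta\|_\infty$, it suffices to show that $p_M(\eta)>1$ for some $M$.

Otherwise there would be a sequence of sums $\sum c_i\,\xi\circ g_i$ converging uniformly to $\eta$, along which $\limsup\sum|c_i|^r\le1$. Integration gives $\sum c_i\to1$. Order each sum so that $|c_1|$ is largest. From $\sum|c_i|\le|c_1|^{1-r}\sum|c_i|^r$ we get $|c_1|\to1$. Hence $\sum_{i>1}|c_i|^r\to0$, and therefore $\sum_{i>1}|c_i|\to0$ and $c_1\to1$. This would make $\eta$ a uniform limit of elements of $\cO(\xi)$, contrary to Lemma \ref{LS}.
\end{proof}

\end{document}
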